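\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of local energy decay]{A Short Proof of Integrated Local Energy Decay for Waves with Time-Dependent Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

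\begin{document}

\begin{abstract}
Kleinhenz and McNulty proved integrated local energy decay on stationary, asymptotically flat space-times whose trapped rays are controlled by a time-dependent damping. We give a short, self-contained proof of their theorem. A compactness argument shows that the time average of the local energy tends to zero, uniformly in the data and in the initial time, but at no particular rate. One Morawetz multiplier and finite speed of propagation upgrade this to the full estimate. We use no escape function, no frequency decomposition, and no earlier local energy estimate.
\end{abstract}

\maketitle

\section{Introduction}

We equip $\R^4=\R_t\times\R^3_x$ with a smooth Lorentzian metric $g$ of signature $(-+++)$ and study the damped wave operator
\[
P=\Box_g+iaD_t=-\p_\alpha g^{\alpha\beta}\p_\beta+a\p_t .
\]
The damping $a(t,x)\geq0$ is smooth and uniformly continuous. Greek indices run from $0$ to $3$ and Latin indices from $1$ to $3$. We write $\p=(\p_t,\nabla)$, $r=|x|$, $\jx=(1+r^2)^{1/2}$ and $u[t]=(u(t),\p_tu(t))$. The purpose of this paper is to give a simple proof of the local energy estimate for $P$ due to Kleinhenz and McNulty \cite{KM25}. We begin with its hypotheses.

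\begin{definition}\label{d:AF}
Let $m$ be the Minkowski metric. For $j\geq0$ put $A_j=\{2^{j-1}\leq\jx\leq2^{j+1}\}$ and
\[
\eta=|g-m|+\jx|\p g|+\jx^2|\p^2g|+\jx a,\qquad c_j=\sup_{\R\times A_j}\eta .
\]
We call $P$ \emph{asymptotically flat} if $\sum_jc_j<\infty$, and \emph{stationary} if $\p_tg=0$.
\end{definition}

We also ask that $\p_t$ be uniformly time-like and that the slices $\{t=\text{const}\}$ be uniformly space-like. In coordinates, there is $c>0$ with
\begin{equation}\label{eq:causal}
g^{ij}\xi_i\xi_j\geq c|\xi|^2,\qquad g^{00}\leq-c .
\end{equation}

\begin{definition}
The local energy norms on $[0,T]\times\R^3$ are
\begin{gather*}
\nm{u}_{LE}=\sup_{j\geq0}\nm{\jx^{-1/2}u}_{L^2([0,T]\times A_j)},\qquad
\nm{u}_{LE^1}=\nm{\p u}_{LE}+\nm{\jx^{-1}u}_{LE},\\
\nm{f}_{LE^*}=\sum_{j\geq0}\nm{\jx^{1/2}f}_{L^2([0,T]\times A_j)},\qquad
\nm{f}_{LE^*+L^1_tL^2_x}=\inf_{f=f_1+f_2}\big(\nm{f_1}_{LE^*}+\nm{f_2}_{L^1_tL^2_x}\big).
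\end{gather*}
\end{definition}

The last hypothesis is the time-dependent geometric control condition (TGCC), recalled in Definition \ref{d:TGCC}. It asks that long averages of $a$ along trapped rays be uniformly positive.

\begin{theorem}[{\cite[Theorem 1.5]{KM25}}]\label{thm:iled}
Suppose that $P$ is stationary and asymptotically flat, and that \eqref{eq:causal} and the TGCC hold. There is $C>0$ such that, for every $T>0$ and every $u$ with $u[0]\in\dot H^1\times L^2$,
\[
\nm{u}_{LE^1[0,T]}+\nm{\p u}_{L^\infty_tL^2_x[0,T]}\leq C\big(\nm{\p u(0)}_{L^2}+\nm{Pu}_{LE^*+L^1_tL^2_x[0,T]}\big).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Asymptotic flatness in \cite{KM25} also includes weighted bounds on all derivatives of $a$ and on the higher derivatives of $g$. These are not needed here.
\item The high frequency estimate \cite[Theorem 1.7]{KM25} is the same inequality with an extra term on the right, so it follows as well.
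\item The constant $C$ comes from compactness and is not explicit.
\end{enumerate}
\end{remark}

We deduce Theorem \ref{thm:iled} from a qualitative statement. Let $B_\rho=\{r\leq\rho\}$ and $e[u]=|\p u|^2+r^{-2}|u|^2$, and define the energy and the local energy by
\[
E[u](t)=\int_{\R^3}\big(g^{ij}\p_iu\,\p_j\bar u-g^{00}|\p_tu|^2\big)\,dx,\qquad E_\rho[u](t)=\int_{B_\rho}e[u]\,dx .
\]
We drop $[u]$ when the function is clear.

\begin{theorem}[Uniform decay in the mean]\label{thm:mean}
Assume the hypotheses of Theorem \ref{thm:iled}. For all $R\geq1$ and $\e>0$ there is $L\geq1$ such that
\[
\int_s^{s+L}E_R(t)\,dt\leq\e L\,E(s)
\]
for every $s\in\R$ and every finite energy solution of $Pu=0$ on $[s,\infty)\times\R^3$.
\end{theorem}

\subsection{Additional Preliminaries}
The hypotheses of Theorem \ref{thm:iled} are in force from now on. Constants implicit in $\lesssim$ and $\simeq$ depend only on $P$. The space $\dot H^1$ is the completion of $C_c^\infty(\R^3)$, so \eqref{eq:causal} and Hardy's inequality give
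\begin{equation}\label{eq:hardy}
E(t)\simeq\nm{\p u(t)}_{L^2}^2\simeq\int_{\R^3}e[u]\,dx .
\end{equation}
The Cauchy problem for $P$ is well posed for data in $\dot H^1\times L^2$ and sources in $L^1_tL^2_x$, a space which contains $LE^*$ on bounded time intervals. Its solutions have $u[\cdot]\in C(\dot H^1\times L^2)$, and we call them \emph{finite energy solutions}. They propagate with speed at most some $v_0=v_0(g)$. On bounded time intervals they are limits of smooth solutions with compact spatial support, which justifies our integrations by parts. Multiplying $Pu$ by $\p_t\bar u$ gives
\begin{equation}\label{eq:energy}
E(t_2)+2\int_{t_1}^{t_2}\!\!\int a|\p_tu|^2\,dx\,dt=E(t_1)+2\Re\int_{t_1}^{t_2}\!\!\int Pu\,\p_t\bar u\,dx\,dt .
\end{equation}

Besides such basic facts, we quote three classical theorems: the RAGE theorem, unique continuation for second order elliptic equations, and the existence of microlocal defect measures. Each is stated where it is used.

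\subsection{Cutoff Notation}
Fix $\chi\in C_c^\infty(\R^3)$ supported in $B_2$ and equal to $1$ on $B_1$, and let $\chi_{<\rho}(x)=\chi(x/\rho)$. Hardy's inequality for $\chi_{<\rho}u$ shows that, uniformly in $\rho>0$,
\begin{equation}\label{eq:localhardy}
E_\rho\lesssim E[\chi_{<\rho}u]\lesssim\int_{B_{2\rho}}\big(|\p u|^2+\rho^{-2}|u|^2\big)\,dx\lesssim E_{2\rho}.
\end{equation}

\subsection{Literature Review}
Integrated local energy estimates originate with Morawetz \cite{Mor68}. In the present asymptotically flat class, they were proved for small perturbations by Metcalfe and Tataru \cite{MT12}, and for non-trapping metrics by Metcalfe, Sterbenz and Tataru \cite{MST20}. Trapping controlled by a stationary damping was treated by Aloui and Khenissi \cite{AK02}, Bouclet and Royer \cite{BR14}, and Kofroth \cite{Kof23}. For time-dependent damping on compact manifolds see \cite{LRLTT17,Kle22}.

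The proof of Theorem \ref{thm:iled} in \cite{KM25} follows the scheme of \cite{MST20,Kof23}. It builds an escape function uniformly in time, makes a chain of reductions to vanishing Cauchy data, and runs a positive commutator argument at high frequency. It imports the small perturbation theorem of \cite{MT12} and the exterior, low frequency and medium frequency estimates of \cite{MST20}. Arsenault and Tohaneanu \cite{AT26} have since extended this scheme to slowly varying metrics with compactly supported damping $a(x)$, using a shorter, explicit escape function near the trapped set. Our argument needs $g$ to be stationary and does not recover their theorem.

Our ingredients have the following sources. The closest antecedent of the method is the work of Rodnianski and Tao \cite{RT07} on the Schr\"odinger equation for compactly supported non-trapping perturbations. At medium frequencies they obtain a global estimate from the RAGE theorem and an incoming/outgoing decomposition. The principle that uniform local decay improves itself goes back to Morawetz \cite{Mor66}; see also \cite{Vod99}. Our multiplier is a smooth version of the one in \cite{Ste05,MS06}. Its errors are summed dyadically as in \cite{PV99,MT12}, and the result is related to the exterior estimates in \cite{RT15,MST20}. Defect measures were applied to damped waves in \cite{Leb96,AK02}. Taking limits of time translates of $a$ is borrowed from \cite{Kle22}, and the stopping time argument in Section \ref{s:prop} is modeled on \cite{KW82}. Both steps of Lemma \ref{l:escape} have counterparts in \cite{BR14,Kof23,KM25}. Our contribution is the passage from Theorem \ref{thm:mean} to Theorem \ref{thm:iled}, together with a proof of Theorem \ref{thm:mean} by a single compactness argument.

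\subsection{Outline of the Proof}
Suppose for simplicity that $Pu=0$. We apply the flat Morawetz multiplier at scale $\rho$ on all of $\R^3$, including the region where $g$ is far from flat. This gives a fixed radius $R$ such that
\begin{equation}\label{eq:out1}
\int_0^TE_\rho\,dt\leq C_0\,\rho\,E(0)+C_0\int_0^TE_R\,dt\qquad\text{for all }\rho\geq1 .
\end{equation}
The point is that the coefficient of the last term does not grow with $\rho$.

By finite speed of propagation, $E(s)$ in Theorem \ref{thm:mean} can be replaced by a constant times $E_\rho(s)$, with $\rho$ of size $R+L$. Integrating in $s$ gives, for each $\e>0$, some $\rho$ with
\begin{equation}\label{eq:out2}
\int_0^TE_R\,dt\leq\e\int_0^TE_\rho\,dt+C_\e E(0).
\end{equation}
We have no control on $\rho$ in terms of $\e$, and need none. For $\e=1/(2C_0)$, the inequalities \eqref{eq:out1} and \eqref{eq:out2} give $\int_0^TE_R\,dt\lesssim E(0)$. Then \eqref{eq:out1} is the desired estimate.

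If Theorem \ref{thm:mean} failed, there would be a sequence of solutions which lose almost no energy and yet linger in $B_R$. Its weak limit is an undamped wave, which leaves $B_R$ in the mean by the RAGE theorem. The rest of the energy travels along undamped rays, which leave $B_R$ by the TGCC.

\subsubsection*{Structure of the Paper}
Section \ref{s:ham} shows that undamped rays escape. Section \ref{s:mor} proves \eqref{eq:out1}, Section \ref{s:prop} proves Theorem \ref{thm:mean}, and Section \ref{s:led} proves \eqref{eq:out2} and Theorem \ref{thm:iled}. The appendices prove two known facts about the undamped operator $\Box_g$ in the form we need.

\section{Hamiltonian Dynamics}\label{s:ham}

This section states the control condition and the one consequence of it that we use.

\subsection{The Flow and the TGCC}
Write $z=(t,x)$ and $\zeta=(\tau,\xi)$. The principal symbol of $P$ is $p=g^{\alpha\beta}(x)\zeta_\alpha\zeta_\beta$, with Hamilton field $H_p=\p_\zeta p\cdot\p_z-\p_zp\cdot\p_\zeta$. A \emph{ray} is an integral curve $(t_s,x_s,\tau,\xi_s)$ of $H_p$ in $\{p=0,\ \zeta\neq0\}$. Along a ray $\tau$ is constant, and it is nonzero by \eqref{eq:causal}. The ray is \emph{trapped} if $\sup_{s\in\R}|x_s|<\infty$.

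\begin{definition}[{\cite[Definition 2.1]{KM25}}]\label{d:TGCC}
The TGCC holds if there are $\overline C,T_0>0$ such that every trapped ray satisfies
\[
\frac1{2T}\int_{-T}^Ta(t_s,x_s)\,ds\geq\overline C\qquad\text{for all }T\geq T_0/|\tau| .
\]
\end{definition}

We work on the invariant set $\Sigma=\{p=0,\ \tau=-1\}$. There, \eqref{eq:causal} and the boundedness of $g$ give
\begin{equation}\label{eq:sigma}
|\xi|\simeq1,\qquad H_pt=g^{ij}\xi_i\xi_j-g^{00}\simeq1 .
\end{equation}
So $Y=(H_pt)^{-1}H_p$ is a bounded vector field on $\Sigma$. Its flow $\Phi_\sigma$ is complete, moves along rays, increases $t$ by $\sigma$, and commutes with time translations. By \eqref{eq:sigma} and the TGCC there is $L_0>0$ such that
\begin{equation}\label{eq:max}
\max_{|\sigma|\leq L_0}a(\Phi_\sigma\omega)\geq\overline C\qquad\text{whenever $\omega\in\Sigma$ lies on a trapped ray.}
\end{equation}

\subsection{A Consequence of the TGCC}

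\begin{lemma}\label{l:escape}
Let $b$ be a locally uniform limit of translates $a(s_n+\cdot,\cdot)$. If $\omega\in\Sigma$ and $b(\Phi_\sigma\omega)=0$ for all $\sigma\geq0$, then $r(\Phi_\sigma\omega)\to\infty$ as $\sigma\to\infty$.
\end{lemma}

\begin{proof}
1) We first show that $r$ is unbounded on the forward ray. The function $b$ is uniformly continuous. It also satisfies \eqref{eq:max}, because time translates of trapped rays are trapped.

Write $\Phi_\sigma\omega=(t_0+\sigma,y_\sigma)$ with $y=(x,\xi)$, and suppose that $y_\sigma$ is bounded for $\sigma\geq0$. Choose $\sigma_k\to\infty$ with $y_{\sigma_k}\to y^*$. Then $y_{\sigma_k+\sigma}\to y^*_\sigma$ locally uniformly in $\sigma\in\R$, where $y^*_\sigma$ is the trajectory of $y^*$. Hence $y^*_\sigma$ is bounded on $\R$, and $(t,y^*)$ lies on a trapped ray for every $t$. As $k\to\infty$, uniform continuity gives the contradiction
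\[
\overline C\leq\max_{|\sigma|\leq L_0}b(t_0+\sigma_k+\sigma,x^*_\sigma)=\max_{|\sigma|\leq L_0}b(\Phi_{\sigma_k+\sigma}\omega)+o(1)=o(1).
\]

2) As $r\to\infty$ on $\Sigma$ we have $|H_px|\to2$ and $H_p^2x=O(|\nabla g|)=o(r^{-1})$. Thus $H_p^2(r^2)\geq1$ outside some ball. By step 1, the forward ray contains a point outside this ball at which $H_p(r^2)>0$. From that point on, $r^2$ is increasing and convex in the parameter $s$, so it tends to infinity.
\end{proof}

\section{Morawetz Estimate}\label{s:mor}

In this section we bound the energy in balls of every radius by the energy in one fixed ball. For a finite energy solution $u$ on $[0,T]$, set
\[
\cD=E(0)+\int_0^T\!\!\int|Pu|\,e[u]^{1/2}\,dx\,dt,\qquad N(\rho)=\sup_{\rho'\geq\rho}\frac1{\rho'}\int_0^TE_{\rho'}\,dt .
\]
Both are finite, and \eqref{eq:energy} gives
\begin{equation}\label{eq:supE}
\sup_{[0,T]}E\leq2\cD .
\end{equation}

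\begin{proposition}\label{p:mor}
There are $R,C_0\geq1$, depending only on $P$, such that
\[
N(\rho)\leq C_0\Big(\cD+\frac1\rho\int_0^TE_R\,dt\Big)\qquad\text{for all }\rho\geq1 .
\]
\end{proposition}

We use the usual multiplier identity. Let $M=X+q$, where $X=X^\alpha(x)\p_\alpha$ and $q=q(x)$ are real, and let $\cL=g^{\alpha\beta}\p_\alpha u\,\p_\beta\bar u$. The product rule gives
\begin{equation}\label{eq:mult}
\Re\big(\Box_gu\,\overline{Mu}\big)=K_g-\p_\alpha J^\alpha,\qquad J^\alpha=\Re\big(g^{\alpha\beta}\p_\beta u\,\overline{Mu}\big)-\tfrac12X^\alpha\cL,
\end{equation}
where
\begin{equation}\label{eq:K}
K_g=\Re\Big(g^{\alpha\beta}\p_\beta u\,\big((\p_\alpha X^\gamma)\p_\gamma\bar u+(\p_\alpha q)\bar u\big)\Big)-\tfrac12(Xg^{\alpha\beta})\p_\alpha u\,\p_\beta\bar u+\big(q-\tfrac12\dv X\big)\cL .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:mor}]
1) Take $q=(\rho^2+r^2)^{-1/2}$ and $X=q\,x\cdot\nabla$. Then
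\[
(\p_iX^j)=(q\delta_{ij}-q^3x_ix_j)\geq\rho^2q^3I,\qquad q-\tfrac12\dv X=-\tfrac12\rho^2q^3,\qquad\Delta q=-3\rho^2q^5 .
\]
Let $K_m$ be \eqref{eq:K} with $m$ in place of $g$. Integrating the $\nabla q$ term by parts and using \eqref{eq:localhardy},
\[
\int K_m\,dx\geq\int\Big(\tfrac12\rho^2q^3|\p u|^2+\tfrac32\rho^2q^5|u|^2\Big)dx\gtrsim\rho^{-1}E_\rho .
\]

2) We have $|X|\leq qr\leq1$, $|\nabla X|\lesssim q$ and $|\nabla q|\leq q/r$. Therefore, uniformly in $\rho$,
\[
|Mu|\lesssim qr\,e[u]^{1/2},\qquad|J^0|\lesssim e[u],\qquad|K_g-K_m|+|a\,\p_tu\,Mu|\lesssim q\eta\,e[u].
\]
Integrate \eqref{eq:mult} over $[0,T]\times\R^3$ and write $\Box_gu=Pu-a\p_tu$. The boundary terms are bounded by \eqref{eq:hardy} and \eqref{eq:supE}, and we obtain
\[
\frac1\rho\int_0^TE_\rho\,dt\lesssim\cD+\int_0^T\!\!\int q\eta\,e[u]\,dx\,dt .
\]

3) Let $R=2^k$, so that the $A_j$ with $j\geq k$ cover the complement of $B_R$. On $B_R$ we use $q\eta\lesssim\rho^{-1}$. For $A_j$ put $\rho'=\max(\rho,2^{j+1})$. Then $A_j\subset B_{\rho'}$, and $q\leq4/\rho'$ on $A_j$, so $A_j$ contributes at most $4c_jN(\rho)$ to the last integral. Thus
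\[
\frac1\rho\int_0^TE_\rho\,dt\leq C\Big(\cD+\frac1\rho\int_0^TE_R\,dt+N(\rho)\sum_{j\geq k}c_j\Big),
\]
with $C$ independent of $k$ and $\rho$. The right side is non-increasing in $\rho$, so it also bounds $N(\rho)$. Choose $k$ with $C\sum_{j\geq k}c_j\leq\frac12$ and absorb the last term.
\end{proof}

\section{Propagation Argument}\label{s:prop}

We now prove Theorem \ref{thm:mean}. We first treat a single undamped wave, with no claim of uniformity.

\begin{lemma}\label{l:rage}
If $u$ is a finite energy solution of $\Box_gu=0$ and $R\geq1$, then $\int_0^\ell E_R\,dt=o(\ell)$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The RAGE theorem \cite[Theorem XI.115]{RS79} states the following. If $U(t)$ is a strongly continuous unitary group whose generator has no eigenvectors, and $S$ is a compact operator, then $\int_0^\ell\nm{SU(t)h}^2dt=o(\ell)$ for every $h$.

By \eqref{eq:energy}, the maps $u[0]\mapsto u[t]$ for $\Box_g$ form a strongly continuous unitary group on $\dot H^1\times L^2$ with the norm $E^{1/2}$. It has no eigenvectors, by Proposition \ref{p:eigen}. Since $E_R\lesssim E$, we may assume by density that $u[0]$ is in the domain of the generator, so that $\p_tu$ is also a finite energy solution. The map $u[t]\mapsto u(t)\in L^2(B_{2R})$ is compact. Applying the RAGE theorem to $u$ and to $\p_tu$,
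\[
\int_0^\ell\big(\nm{u(t)}^2_{L^2(B_{2R})}+\nm{\p_tu(t)}^2_{L^2(B_{2R})}\big)\,dt=o(\ell).
\]
By the equation, $\p_i(g^{ij}\p_ju)$ is bounded in $L^2$ uniformly in $t$. So $u(t)$ is bounded in $H^2(B_{2R})$, and interpolation gives $\nm{\nabla u(t)}^2_{L^2(B_{2R})}\leq C_{u,R}\nm{u(t)}_{L^2(B_{2R})}$. Cauchy--Schwarz in $t$ and \eqref{eq:localhardy} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
1) Fix $R$ and $\e$. It is enough to find an integer $n$ with the following property: for every $s$ and every finite energy solution of $Pu=0$ on $[s,\infty)$, there is $\ell\in\{1,\dots,n\}$ such that
\begin{equation}\label{eq:stop}
\int_s^{s+\ell}E_R\,dt\leq\tfrac{\e}{2}\,\ell\,E(s)+n\big(E(s)-E(s+\ell)\big).
\end{equation}
Indeed, apply \eqref{eq:stop} at time $s$, then at time $s+\ell$, and so on until $s+L$ is reached or passed. The energy is non-increasing and the last terms telescope, so
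\[
\int_s^{s+L}E_R\,dt\leq\big(\tfrac\e2(L+n)+n\big)E(s).
\]
This is at most $\e LE(s)$ when $L$ is large.

2) Suppose that no $n$ works. Translating in time and normalizing, we find translates $a_n=a(s_n+\cdot,\cdot)$ and solutions of $\Box_gu_n+a_n\p_tu_n=0$ on $\{t\geq0\}$, with $E[u_n](0)=1$, for which \eqref{eq:stop} fails. By \eqref{eq:energy}, this means
\begin{equation}\label{eq:bad}
\int_0^\ell E_R[u_n]\,dt>\tfrac\e2\,\ell+2n\int_0^\ell\!\!\int a_n|\p_tu_n|^2\,dx\,dt,\qquad\ell=1,\dots,n .
\end{equation}
The left side is $\lesssim\ell$. Hence, for each fixed $\ell$,
\begin{equation}\label{eq:nodamp}
a_n^{1/2}\p_tu_n\to0\quad\text{and}\quad\Box_gu_n\to0\qquad\text{in }L^2((0,\ell)\times\R^3).
\end{equation}
After passing to a subsequence, $a_n\to b$ locally uniformly by Arzel\`a--Ascoli, and $u_n[0]$ converges weakly in $\dot H^1\times L^2$. Let $u$ solve $\Box_gu=0$ with this limit as data. Put $v_n=u_n-u$, so that $E[v_n](t)\leq4$.

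Let $\Omega=(0,\infty)\times\R^3$. By \eqref{eq:nodamp} and Duhamel's formula for $\Box_g$, we have $v_n\rightharpoonup0$ in $H^1_{loc}(\Omega)$ and $\Box_gv_n\to0$ in $L^2_{loc}(\Omega)$. Also $b^{1/2}\p_tu_n\to0$ in $L^2_{loc}(\Omega)$. Its weak limit $b^{1/2}\p_tu$ must then vanish, and so
\begin{equation}\label{eq:bv}
b^{1/2}\p_tv_n\to0\qquad\text{in }L^2_{loc}(\Omega).
\end{equation}

3) Pass to a further subsequence, and let $\nu$ be the flow invariant measure on $\Sigma\cap\{t>0\}$ that Proposition \ref{p:measure} attaches to $(v_n)$. The bound $E[v_n]\leq4$ gives $\nu(\{1\leq t\leq2\})<\infty$. By \eqref{eq:bv}, $b$ vanishes on $\supp\nu$. As $\supp\nu$ is forward invariant, Lemma \ref{l:escape} shows that $r(\Phi_\sigma\omega)\to\infty$ for every $\omega\in\supp\nu$. By invariance and dominated convergence, as $k\to\infty$,
\[
\nu_k:=\nu\big(\{k+1\leq t\leq k+2,\ r\leq2R\}\big)=\nu\big(\{\omega:\ 1\leq t(\omega)\leq2,\ r(\Phi_k\omega)\leq2R\}\big)\longrightarrow0 .
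\]

4) We estimate $E_R[v_n]$ by \eqref{eq:hardy} for $t\leq1$, and by \eqref{eq:localhardy} for $t\geq1$. Since $v_n\to0$ in $L^2_{loc}(\Omega)$ by Rellich's theorem,
\[
\limsup_{n\to\infty}\int_0^\ell E_R[v_n]\,dt\lesssim1+\limsup_{n\to\infty}\int_1^\ell\!\!\int_{B_{2R}}|\p v_n|^2\,dx\,dt\lesssim1+\sum_{k=0}^{\ell}\nu_k=o(\ell).
\]
Now use $E_R[u_n]\leq2E_R[u]+2E_R[v_n]$ in \eqref{eq:bad}, and let $n\to\infty$ with $\ell$ fixed. Together with Lemma \ref{l:rage}, this gives $\e\ell/2\leq o(\ell)$ as $\ell\to\infty$, a contradiction.
\end{proof}

\section{Local Energy Decay}\label{s:led}

Let $u$ be a finite energy solution on $[0,T]$, and write $f=Pu$ and $F=\nm{f}_{LE^*+L^1_tL^2_x[0,T]}$. We localize Theorem \ref{thm:mean} and then combine it with Proposition \ref{p:mor}.

\subsection{Preliminary Estimate}

\begin{lemma}\label{l:window}
For all $R\geq1$ and $\e>0$ there are $\rho\geq1$ and $C_{R,\e}$, independent of $u$ and $T$, such that
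\[
\int_0^TE_R\,dt\leq\e\int_0^TE_\rho\,dt+C_{R,\e}(\cD+F^2).
\]
\end{lemma}

\begin{proof}
Take $L$ from Theorem \ref{thm:mean}, and let $\rho=2(R+v_0L)$. Fix $s$ with $0\leq s\leq T-L$. Let $w$ and $w_\sigma$ solve the homogeneous equation for $P$ with
\[
w[s]=\chi_{<\rho/2}\,u[s],\qquad w_\sigma[\sigma]=\big(0,-f(\sigma)/g^{00}\big).
\]
By Duhamel's formula and finite speed of propagation, $u[t]=w[t]+\int_s^tw_\sigma[t]\,d\sigma$ on $B_R$ for $s\leq t\leq s+L$. By \eqref{eq:localhardy}, $E[w](s)\lesssim E_\rho[u](s)$. We apply Theorem \ref{thm:mean} to $w$ and to each $w_\sigma$. Minkowski's inequality then gives
\begin{equation}\label{eq:window}
\frac1L\int_s^{s+L}E_R\,dt\leq C\e\big(E_\rho(s)+G(s)^2\big),\qquad G(s)=\int_s^{s+L}\nm{f(\sigma)}_{L^2}\,d\sigma,
\end{equation}
where $C$ depends only on $P$. If $f=f_1+f_2$, Young's convolution inequality gives
\[
\nm{G}_{L^2(0,T-L)}\leq L\nm{f_1}_{L^2_tL^2_x}+L^{1/2}\nm{f_2}_{L^1_tL^2_x}.
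\]
Since $\nm{f_1}_{L^2_tL^2_x}\leq\nm{f_1}_{LE^*}$, it follows that $\nm{G}_{L^2(0,T-L)}\leq LF$.

Integrate \eqref{eq:window} in $s$. On the left, every $t$ with $L\leq t\leq T-L$ receives weight one. The other times in $[0,T]$ form a set of measure at most $2L$, on which $E_R\lesssim\cD$ by \eqref{eq:supE}. This proves the lemma with $C\e$ in place of $\e$, which suffices.
\end{proof}

\subsection{Combination of Estimates}

\begin{proof}[Proof of Theorem \ref{thm:iled}]
We may assume $F<\infty$. Let $R$ and $C_0$ be as in Proposition \ref{p:mor}, and apply Lemma \ref{l:window} with $\e=1/(2C_0)$. This fixes $\rho$ in terms of $P$. Since $\int_0^TE_\rho\,dt\leq\rho N(\rho)$, the two results give
\[
\int_0^TE_R\,dt\leq\frac12\int_0^TE_R\,dt+\frac\rho2\,\cD+C_{R,\e}(\cD+F^2).
\]
Hence $\int_0^TE_R\,dt\lesssim\cD+F^2$. By Proposition \ref{p:mor} at radius $1$ and \eqref{eq:supE},
\[
\mathcal N^2:=N(1)+\sup_{[0,T]}E\lesssim\cD+F^2 .
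\]
The definition of $LE$ and \eqref{eq:hardy} show that
\begin{equation}\label{eq:last}
\nm{e[u]^{1/2}}_{LE}+\nm{e[u]^{1/2}}_{L^\infty_tL^2_x}\lesssim\mathcal N .
\end{equation}
By Cauchy--Schwarz, therefore, $\cD\lesssim E(0)+F\mathcal N$. Thus $\mathcal N^2\lesssim E(0)+F\mathcal N+F^2$, and as $\mathcal N$ is finite, $\mathcal N\lesssim\nm{\p u(0)}_{L^2}+F$. The left side of \eqref{eq:last} controls $\nm{u}_{LE^1}+\nm{\p u}_{L^\infty_tL^2_x}$, so the proof is complete.
\end{proof}

\appendix

\section{Appendix: Absence of Eigenvalues}

The next result is a form of Kato's theorem \cite{Kat59}. For the present class of operators see \cite[Theorem 2.6]{MST20}, where it is credited to \cite{KT06}. To keep the paper self-contained we give a proof, by a weighted virial argument in the style of \cite{FH82}.

\begin{proposition}\label{p:eigen}
If $\tau\in\R$ and $u=e^{i\tau t}v(x)$ is a finite energy solution of $\Box_gu=0$, then $v=0$.
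\end{proposition}

\begin{proof}
If $\tau=0$, pairing the equation with $v\in\dot H^1$ gives $\int g^{ij}\p_iv\,\p_j\bar v\,dx=0$, so $v=0$. Let $\tau\neq0$. Then $v\in H^1$, and $v$ is smooth by ellipticity. In this proof constants may depend on $\tau$, the symbol $o(1)$ refers to $r\to\infty$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R^3)$.

1) Put
\[
X=g^{\alpha j}x_j\p_\alpha,\qquad Z=X+\tfrac12\dv X,\qquad M=Z-\tfrac34 .
\]
Let $w=e^{i\tau t}w_0(x)$, where $w_0\in C_c^\infty$ is supported in $\{r\geq R_1\}$. By asymptotic flatness, $\p_iX^\alpha=m^{\alpha i}+o(1)$, $Xg=o(1)$ and $\nabla\dv X=o(1)$. So for this multiplier, \eqref{eq:K} reads
\[
K_g=|\nabla w|^2-\tfrac34\big(|\nabla w|^2-\tau^2|w|^2\big)+o(1)\big(|\nabla w|^2+|w|^2\big).
\]
As $J^0$ is independent of $t$, \eqref{eq:mult} gives $\Re\langle\Box_gw,Mw\rangle\geq\frac12\tau^2\nm{w}_{L^2}^2$ when $R_1$ is large.

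2) For an increasing weight $\phi(r)$, put $\kappa=\phi'/r$ and $V=\kappa^2g^{ij}x_ix_j$. Then
\[
\Box_\phi:=e^\phi\Box_ge^{-\phi}=\Box_g-V+2\kappa Z+(X\kappa).
\]
For real $h(x)$, integration by parts gives $\Re\langle hw,Zw\rangle=-\frac12\int(Xh)|w|^2dx$. We use this with $h=V$, $\kappa$ and $X\kappa$, and discard the term $2\int\kappa|Zw|^2dx\geq0$. With step 1, the result is
\begin{equation}\label{eq:virial}
\Re\langle\Box_\phi w,Mw\rangle\geq\int\Big(\tfrac12\tau^2+\tfrac34V+\tfrac12XV-\tfrac12X(X\kappa)\Big)|w|^2\,dx .
\end{equation}
For $\lambda\geq1$ we take the bounded weight defined by
\[
\phi(0)=0,\qquad\phi'(r)=\frac{\lambda}{r^{1/2}(1+\delta r)},\qquad\delta=\frac{\tau^2}{16\lambda^2}.
\]
We have $Xr=(1+o(1))r$, $X(Xr)=O(r)$ and $X(g^{ij}x_ix_j)=(2+o(1))r^2$. Hence, uniformly in $\lambda$ and for large $r$,
\begin{gather*}
\tfrac34V+\tfrac12XV=\Big(\tfrac14-\frac{\delta r}{1+\delta r}+o(1)\Big)V\geq\tfrac18V-2\delta\lambda^2=\tfrac18V-\tfrac18\tau^2,\\
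\tfrac12|X(X\kappa)|\leq C\kappa\leq2Cr^{-1}V^{1/2}\leq\tfrac18V+8C^2r^{-2}.
\end{gather*}
The first line uses $rV\leq2\lambda^2$. We can therefore fix $R_1$, independent of $\lambda$, so that \eqref{eq:virial} implies
\begin{equation}\label{eq:carleman}
\tfrac14\tau^2\nm{w}_{L^2}^2\leq\Re\langle\Box_\phi w,Mw\rangle .
\end{equation}

3) Apply \eqref{eq:carleman} to $w=e^\phi(\chi_{<\rho}-\chi_{<R_1})u$ with $\rho>3R_1$. Then $\Box_\phi w=e^\phi[\Box_g,\chi_{<\rho}-\chi_{<R_1}]u$ is supported in two annuli. On $\{\rho\leq r\leq2\rho\}$, since $\phi$ is bounded,
\[
|\Box_\phi w|\leq C_\lambda\rho^{-1}(|v|+|\nabla v|),\qquad|Mw|\leq C_\lambda\rho\,(|v|+|\nabla v|).
\]
Because $v\in H^1$, the contribution of this annulus tends to zero as $\rho\to\infty$. Only $\{R_1\leq r\leq2R_1\}$ remains, and we get
\[
e^{2\phi(3R_1)}\int_{r\geq3R_1}|v|^2\,dx\leq C\lambda\,e^{2\phi(2R_1)}\nm{v}_{H^1}^2,
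\]
with $C$ independent of $\lambda$. The difference $\phi(3R_1)-\phi(2R_1)$ is at least a fixed positive multiple of $\lambda$. Letting $\lambda\to\infty$ shows that $v=0$ for $r\geq3R_1$.

Finally we use unique continuation \cite{Aro57}: if $(g^{ij})$ is smooth, real and positive definite on a connected open set, and a smooth function $v$ satisfies $|g^{ij}\p_i\p_jv|\leq C(|v|+|\nabla v|)$ there and vanishes on a nonempty open subset, then $v\equiv0$. Our $v$ satisfies this inequality on $\R^3$, so $v=0$.
\end{proof}

\section{Appendix: Defect Measures}

Here we put the standard propagation of defect measures into the form used in Section \ref{s:prop}. Let $\Omega=(0,\infty)\times\R^3$ and $\Sigma_+=\Sigma\cap\{t>0\}$.

\begin{proposition}\label{p:measure}
Suppose that $v_n\rightharpoonup0$ in $H^1_{loc}(\Omega)$ and $\Box_gv_n\to0$ in $L^2_{loc}(\Omega)$. After passing to a subsequence, there is a non-negative Radon measure $\nu$ on $\Sigma_+$ with the following properties.
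\begin{enumerate}
\item For every non-negative $\psi\in C_c(\Omega)$,
\[
\lim_{n\to\infty}\int\psi\,|\p v_n|^2\,dz\simeq\lim_{n\to\infty}\int\psi\,|\p_tv_n|^2\,dz\simeq\int\psi\,d\nu .
\]
\item $\nu(\Phi_\sigma W)=\nu(W)$ for all Borel sets $W\subset\Sigma_+$ and all $\sigma\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the existence theorem of G\'erard \cite{Ger91} and Tartar \cite{Tar90}; see also \cite{Bur97}. In its $H^1$ form it states that any sequence $v_n\rightharpoonup0$ in $H^1_{loc}(\Omega)$ has a subsequence, and a non-negative Radon measure $\mu$ on $\Omega\times\{|\zeta|=1\}$, such that
\[
\langle Qv_n,v_n\rangle\to\int\sigma_2(Q)\,d\mu
\]
for every classical pseudodifferential operator $Q$ of order $2$ with kernel compactly supported in $\Omega\times\Omega$. Here $\sigma_2(Q)$ is the principal symbol.

Let $Q_0$ and $Q_1$ be operators of the same kind, of orders $0$ and $1$. Since $\Box_gv_n\to0$, the choice $Q=Q_0\Box_g$ shows that $\supp\mu\subset\{p=0\}$. In particular $|\tau|\simeq1$ on $\supp\mu$. Also
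\[
\langle[\Box_g,Q_1]v_n,v_n\rangle=\langle Q_1v_n,\Box_gv_n\rangle-\langle\Box_gv_n,Q_1^*v_n\rangle\to0 .
\]
Thus $\int H_ph\,d\mu=0$ for every smooth symbol $h$ that is homogeneous of degree one in $\zeta$ and compactly supported in $z\in\Omega$.

Define $\nu$ by
\[
\int\psi\,d\nu=\int\tau^2\,(\psi\cdot H_pt)(z,-\zeta/\tau)\,d\mu,\qquad\psi\in C_c(\Sigma_+).
\]
For each fixed $\alpha$ and $\psi\in C_c^\infty(\Omega)$, the choice $Q=D_\alpha\psi D_\alpha$ gives $\int\psi|\p_\alpha v_n|^2dz\to\int\psi\,\zeta_\alpha^2\,d\mu$. This extends to $\psi\in C_c(\Omega)$ by uniform approximation, and (1) follows from \eqref{eq:sigma}.

For (2), let $\psi\in C_c^\infty(\{t>0,\ \tau=-1\})$ and put $h=-\tau\,\psi(z,-\zeta/\tau)$, extended by zero to $\tau=0$. Since $H_p\tau=0$, homogeneity gives $H_ph=\tau^2(H_p\psi)(z,-\zeta/\tau)$. Therefore
\[
\int Y\psi\,d\nu=\int H_ph\,d\mu=0 .
\]
It follows that $\frac{d}{d\sigma}\int\psi\circ\Phi_{-\sigma}\,d\nu=0$ for all $\psi\in C_c^\infty(\Sigma_+)$ and $\sigma\geq0$, which is (2).
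\end{proof}

\end{document}
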